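\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{{\mathcal G}_m}
\newcommand{\gmn}{{\mathcal G}^m_n}
\newcommand{\fmn}{{\mathcal F}^m_n}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title[Restricting submodules of tensor space]{Restricting Submodules of Tensor Space to Frobenius Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=GL_m$ over an algebraically closed field of characteristic $p>0$. Bendel, Nakano, Pillen and Sobaje proved that several families of polynomial $G$-modules of degree $d\le m$ stay indecomposable over the Frobenius kernels. For odd $p$ these include the Weyl, induced and indecomposable tilting modules. We give an elementary proof, by showing that any Lie algebra homomorphism from a polynomial module of degree $d$ into tensor space commutes with $G$. The proof includes $p=2$, and a variant of it reaches all degrees $d\le m(p-1)$.
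\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G=GL_m$ over an algebraically closed field $k$ of characteristic $p>0$, with Lie algebra $\g$, diagonal torus $T$ and Frobenius kernels $G_r$. An indecomposable $G$-module $Y$ can split over $G_r$ only by acquiring new endomorphisms. There are thus two questions to consider.
\begin{itemize}
\item[(i)] Does $Y$ stay indecomposable over $G_r$?
\item[(ii)] Does every $\g$-endomorphism of $Y$ commute with $G$?
\end{itemize}
A positive answer to (ii) settles (i) for all $r$ at once. The point of this paper is that, in small degree, (ii) can be answered by looking at weights.

\subsection{} We prove the following theorem. The notation is explained in Section~\ref{S:notation}.

\begin{theorem}\label{T:main}
Let $p$ be any prime, $r\ge 1$ and $m\ge d$. Suppose that $Y$ is either
\begin{itemize}
\item[(a)] $\gm(N)$, where $N$ is an indecomposable $k\Sigma_d$-module, or
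\item[(b)] one of $\nabla(\la)$, $\Delta(\la)$, $T(\la)$, $P(\la)$, $I(\la)$, where $\la\in\Lambda^+(m,d)$.
\end{itemize}
Then $Y$ is indecomposable over $\g$, and hence over $G_r$, $G_rT$ and $G$.
\end{theorem}

This contains the main restriction theorem of Bendel, Nakano, Pillen and Sobaje \cite[Theorem 3.1.1, Corollary 3.2.1]{BNPS}. There the conclusion is stated for $G_rT$, and $p\ge3$ is assumed for $\nabla(\la)$, $\Delta(\la)$ and $T(\la)$.

Their proof of (a) passes from $G_rT$ to the infinitesimal Schur algebras of Doty, Nakano and Peters \cite{DNP}, and uses a Schur functor and an adjunction for those algebras. They deduce (b) from (a). This requires theorems of Cline--Parshall--Scott and Doty--Nakano, which identify the modules in (b), up to duality, with images under $\gm$ of Specht and Young modules or their sign twists (see \cite[Section 2.4]{BNPS}). It also requires the indecomposability of Specht modules, which can fail for $p=2$.

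Our proof, which is contained in Section~\ref{S:restrict}, needs none of these results. A $\g$-homomorphism can shift weights only by multiples of $p$, and a calculation with one matrix unit shows that a map into tensor space cannot shift them at all. The only facts quoted about the modules in (b) are their usual constructions.

\subsection{} Two earlier results are close to our argument. The proof in \cite{BNPS} uses the adjunction to see that the Schur functor kills no simple $G_rT$-submodule of $\gm(N)$. Lemma~\ref{L:weight} is a direct version of that step. Tange \cite[Section 2.2]{Ta} deduced from a theorem of Skryabin that $\g$ and $G$ have the same multilinear invariants of at most $m$ vectors and at most $m$ covectors. This gives the case $M=Y=V^{\otimes d}$ of Theorem~\ref{T:hom}. For our purpose it is essential to allow arbitrary submodules.

\subsection{} The last two sections are supplements, and are not used for Theorem~\ref{T:main}. Section~\ref{S:larger} extends part (b) to $d\le m(p-1)$. Section~\ref{S:socle} concerns the other result highlighted in \cite{BNPS}, a reformulation of Donkin's Tilting Module Conjecture in type $A$ (see also \cite[Section 3.3]{BNPS4}). There we keep the original strategy and shorten it.

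\subsection{Notation}\label{S:notation} Our general references are \cite{rags} and \cite{Gr}. Let $V=k^m$, with basis $e_1,\dots,e_m$, and let $E_{ji}\in\g$ be the matrix unit sending $e_i$ to $e_j$. Weights of $T$ are elements of $\mathbb Z^m$, with standard basis $\ep_1,\dots,\ep_m$. On a rational $G$-module $M$, the operator $E_{ji}$ maps the weight space $M_\mu$ into $M_{\mu+\ep_j-\ep_i}$, and $E_{ii}$ acts on $M_\mu$ as the scalar $\mu_i$. A subspace is \emph{graded} if it is spanned by weight vectors.

The space $V^{\otimes d}$ has a basis $e_w=e_{w_1}\otimes\dots\otimes e_{w_d}$ indexed by words $w$. The $i$th entry of the weight of $e_w$ counts the letters $i$ in $w$. For any vector space $N$, we let $G$ act on $V^{\otimes d}\otimes N$ through the first factor. The symmetric group $\Sigma_d$ permutes the factors of $V^{\otimes d}$. For a $k\Sigma_d$-module $N$, the inverse Schur functor is given by
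$$
\gm(N)=\Hom_{k\Sigma_d}(V^{\otimes d},N),\qquad (g\varphi)(x)=\varphi(g^{\mathsf t}x),
$$
where $g^{\mathsf t}$ is the transpose of $g\in G$.

Polynomial $G$-modules of degree $d$ are the same as modules for the Schur algebra $S(m,d)=\End_{\Sigma_d}(V^{\otimes d})$. Their weights have nonnegative entries with sum $d$. Let $\Lambda^+(m,d)$ be the set of partitions of $d$ with at most $m$ parts, and write $\la'$ for the conjugate of $\la$. For $\la\in\Lambda^+(m,d)$ there are the simple module $L(\la)$, the Weyl module $\Delta(\la)$, the induced module $\nabla(\la)$ and the tilting module $T(\la)$. The projective cover and injective hull of $L(\la)$ over $S(m,d)$ are $P(\la)$ and $I(\la)$. All of these are indecomposable over $G$. Finally, ${}^\tau M$ is the dual space of $M$, with $G$ acting through transposition.

\section{Restricting modules}\label{S:restrict}

\subsection{} We begin with the one calculation that is needed.

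\begin{lemma}\label{L:weight}
Let $m\ge d$. Every nonzero graded $\g$-submodule $Z$ of $V^{\otimes d}\otimes N$ has a weight whose entries are all $0$ or $1$.
\end{lemma}

\begin{proof}
Choose a weight $\mu$ of $Z$ with as few zero entries as possible, and suppose that some $\mu_i\ge2$. Since $d\le m$, some $\mu_j=0$. For a word $w$ of weight $\mu$, the vector $E_{ji}e_w$ is the nonempty sum of the $e_u$, where $u$ is obtained by changing one letter $i$ of $w$ to $j$. Each such $u$ determines $w$: change its only $j$ back to $i$. Hence $E_{ji}$ is injective on $(V^{\otimes d})_\mu\otimes N$. So $\mu+\ep_j-\ep_i$ is a weight of $Z$ with fewer zero entries, a contradiction.
\end{proof}

\subsection{} This is enough to answer question (ii).

\begin{theorem}\label{T:hom}
Let $m\ge d$. If $M$ is a polynomial $G$-module of degree $d$ and $Y$ is a $G$-submodule of $V^{\otimes d}\otimes N$, then $\Hom_\g(M,Y)=\Hom_G(M,Y)$.
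\end{theorem}

\begin{proof}
Let $f:M\to Y$ be $\g$-linear. Both modules have finitely many weights, so $f$ is a finite sum $\sum_\nu f_\nu$, where $f_\nu$ maps each $M_\mu$ into $Y_{\mu+\nu}$. Comparing weight components in $fE_{ji}=E_{ji}f$ shows that each $f_\nu$ is $\g$-linear.

Suppose that $f_\nu\ne0$ for some $\nu\ne0$. The entries of $\nu$ sum to zero, so some $\nu_i>0$. As $f_\nu$ commutes with $E_{ii}$, the integer $\nu_i$ is divisible by $p$. The image of $f_\nu$ is then a nonzero graded $\g$-submodule of $Y$ in which every weight has $i$th entry at least $p$. This contradicts Lemma~\ref{L:weight}. Therefore $f=f_0$, that is, $f$ commutes with $T$.

For $g\in G$, the same applies to the $\g$-linear map $g^{-1}fg$. So $f$ commutes with all diagonalizable elements of $G$, and these generate $G$. (If $t\in T$ has distinct entries, a transvection $u=1+cE_{ji}$ is the product of the diagonalizable matrices $t$ and $t^{-1}u$.)
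\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{S:proof} By Theorem~\ref{T:hom} with $M=Y$, a $G$-submodule $Y$ of $V^{\otimes d}\otimes N$ has the same idempotent endomorphisms over $\g$ as over $G$. It therefore suffices to know that $Y$ has such an embedding and is indecomposable over $G$.

(b) The module $T(\la)$ contains $\Delta(\la)$ \cite[II E.4]{rags}, and is a summand of $\bigotimes_i\bigwedge^{\la'_i}V$ \cite[Section 3]{Don}. This product embeds in $V^{\otimes d}$ by antisymmetrization, in every characteristic. The module $P(\la)$ is a summand of the left regular module
$$
S(m,d)\subseteq\End_k(V^{\otimes d})=V^{\otimes d}\otimes N,
$$
where $N$ is the dual vector space of $V^{\otimes d}$. This settles $\Delta(\la)$, $T(\la)$ and $P(\la)$. The result for $\nabla(\la)={}^\tau\Delta(\la)$ and $I(\la)={}^\tau P(\la)$ follows by duality.

(a) The map $\varphi\mapsto\sum_w e_w\otimes\varphi(e_w)$ embeds the $G$-module $Y=\gm(N)$ in $V^{\otimes d}\otimes N$. Put $\omega=(1^d,0^{m-d})$. The $k\Sigma_d$-module $(V^{\otimes d})_\omega$ is free on $x=e_1\otimes\dots\otimes e_d$, so $\varphi\mapsto\varphi(x)$ is a bijection $Y_\omega\to N$. It is $\Sigma_d$-linear when $\si\in\Sigma_d$ acts on $Y_\omega$ by its permutation matrix $g_\si\in G$, because $g_\si^{\mathsf t}x=\si x$.

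By Lemma~\ref{L:weight}, every nonzero $G$-submodule of $Y$ has a permutation of $\omega$ as a weight, and hence has $\omega$ as a weight. A nontrivial $G$-decomposition of $Y$ would thus give a nontrivial decomposition of $Y_\omega\cong N$. So $Y$ is indecomposable over $G$. \qed

\section{Degrees larger than the rank}\label{S:larger}

\subsection{} The proof of Theorem~\ref{T:hom} only requires a weight with all entries less than $p$. To exploit this, we need $E_{ji}$ to be injective on more weight spaces. The next lemma amounts to a special case of Wilson's rank formula for inclusion matrices \cite{Wi}. We prove it by the usual splitting of those matrices into blocks (compare de Caen \cite{dC}).

\begin{lemma}\label{L:inj}
Let $i\ne j$ and $F=E_{ji}$. If $s\ge0$ and $\mu_j+s\le\min(\mu_i,p-1)$, then $F^s$ is injective on $(V^{\otimes d})_\mu$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $\mu$ and $s$ together. We may assume that $\mu$ is a weight of $V^{\otimes d}$ and that $s\ge1$, so $d\ge1$ and $s<p$. Write $v\in(V^{\otimes d})_\mu$ as $\sum_l e_l\otimes v_l$, with $v_l$ of weight $\mu-\ep_l$. Then
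$$
F^sv=\sum_l e_l\otimes F^sv_l+s\,e_j\otimes F^{s-1}v_i .
$$
If this vanishes, then $F^sv_l=0$ for $l\ne j$, and
\begin{equation}\label{E:rec}
F^sv_j+sF^{s-1}v_i=0.
\end{equation}
By induction, $v_l=0$ for $l\ne i,j$. Applying $F$ to \eqref{E:rec} gives $F^{s+1}v_j=0$, so $v_j=0$ by the case $(\mu-\ep_j,s+1)$. Now \eqref{E:rec} gives $F^{s-1}v_i=0$, so $v_i=0$ by the case $(\mu-\ep_i,s-1)$.
\end{proof}

\begin{theorem}\label{T:larger}
Theorem~\ref{T:hom} and Theorem~\ref{T:main}(b) remain true when the hypothesis $d\le m$ is replaced by $d\le m(p-1)$.
\end{theorem}

\begin{proof}
Let $Z$ be a nonzero graded $\g$-submodule of $V^{\otimes d}\otimes N$, and choose a weight $\mu$ of $Z$ with $\sum_l\mu_l^2$ minimal. If some $\mu_i\ge p$, then some $\mu_j\le p-2$. Lemma~\ref{L:inj} with $s=1$ then shows that $\mu+\ep_j-\ep_i$ is a weight of $Z$, contrary to minimality. So all entries of $\mu$ are less than $p$. This statement can replace Lemma~\ref{L:weight} in the proof of Theorem~\ref{T:hom}. The embeddings used for (b) in Section~\ref{S:proof} exist for all $m$ and $d$.
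\end{proof}

\subsection{Counterexamples beyond the bound} Let $m\ge2$ and $d=m(p-1)+1$. We show that the conclusion of Theorem~\ref{T:hom} fails.

Let $z\in V^{\otimes(d+p-1)}$ be the sum of all $e_w$ of weight $\eta=(2p-1,p-1,\dots,p-1)$. For $i\ne j$, every word of weight $\eta+\ep_j-\ep_i$ occurs $\eta_j+1$ times in $E_{ji}z$. Hence $E_{ji}z=0$, while $E_{ii}z=(p-1)z$. Contraction with $z$ is therefore a nonzero $\g$-linear map
$$
\varphi:A=(V^*\otimes\det)^{\otimes(p-1)}\longrightarrow V^{\otimes d},
$$
which shifts weights by $p\ep_1$. The module $A\cong(\bigwedge^{m-1}V)^{\otimes(p-1)}$ is polynomial of degree $d-p$. The Frobenius twist $V^{(1)}$ is polynomial of degree $p$, and $\g$ acts trivially on it. So $M=A\otimes V^{(1)}$ has degree $d$, and $\varphi\otimes e_2^*:M\to V^{\otimes d}$ is a nonzero $\g$-linear map. It shifts weights by $p(\ep_1-\ep_2)$, so it is not $G$-linear.

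For $m=2$ the bound is also sharp for Theorem~\ref{T:main}(b), since $\Delta(2p-1,0)\cong L(p-1,0)\otimes V^{(1)}$ splits over $G_1$. We do not claim that it is sharp for that statement when $m>2$.

\section{Socles of Tilting Modules}\label{S:socle}

\subsection{The socle formula} In this section subscripts record the rank. We use the following standard facts.

For $m\ge n$ there is an idempotent $f$ with $fS(m,d)f\cong S(n,d)$. The exact functor $\fmn:M\mapsto fM$ has a right adjoint $\gmn$. For $\la\in\Lambda^+(n,d)$, the functor $\fmn$ sends $L_m(\la)$ to $L_n(\la)$ and $T_m(\la)$ to $T_n(\la)$; see \cite[Section 6.5]{Gr} and \cite[Proposition 1.5]{Don}.

For $l\ge d$, tensor space is $S(l,d)e$ for an idempotent $e$ with $eS(l,d)e\cong k\Sigma_d$, and $e\nabla_l(\kappa)$ is the Specht module $S^\kappa$ \cite[Chapter 6]{Gr}. For $p$-regular $\mu$, let $D^\mu$ be the simple head of $S^\mu$. Then $[S^\mu:D^\mu]=1$, and $[S^\kappa:D^\mu]=0$ unless $\kappa\le\mu$ in the dominance order \cite[Section 12]{Ja}. By the definition of the Mullineux map $M_p$, the partition $\nu=M_p(\mu)'$ satisfies $eL_l(\nu)\cong D^\mu$.

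The next result is \cite[Theorem 4.4.2]{BNPS}. By truncating the projective module before applying the adjunction, we avoid the analysis of $\gmn(L(\si))$ in \cite[Section 4.3]{BNPS}. The first paragraph of the proof recovers a lemma of De Visscher and Donkin \cite[Lemma 3.3]{DDV}.

\begin{theorem}\label{T:socle}
Let $\mu,\si\in\Lambda^+(n,d)$ with $\mu$ $p$-regular, and put $\nu=M_p(\mu)'$. If $m\ge n$ and $\nu$ has at most $m$ parts, then
$$
\dim\Hom_{S(n,d)}(L_n(\si),T_n(\mu))=[\gmn(L_n(\si)):L_m(\nu)].
$$
\end{theorem}

\begin{proof}
Take $l\ge\max(m,d)$. Since $eL_l(\nu)\ne0$, the module $P_l(\nu)$ is a summand of tensor space, and so is tilting. Reciprocity gives
$$
(P_l(\nu):\Delta_l(\kappa))=[\nabla_l(\kappa):L_l(\nu)]=[S^\kappa:D^\mu].
$$
Thus $P_l(\nu)$ has highest weight $\mu$, and $P_l(\nu)\cong T_l(\mu)$.

Let $f$ be the idempotent defining ${\mathcal F}^l_m$. Since $fL_l(\nu)\ne0$, the module $P_l(\nu)$ is a summand of $S(l,d)f$. So the indecomposable module $T_m(\mu)\cong fP_l(\nu)$ is projective and maps onto $L_m(\nu)$. Hence it is $P_m(\nu)$. By $\tau$-duality and adjunction,
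$$
\Hom(L_n(\si),T_n(\mu))\cong\Hom(T_n(\mu),L_n(\si))\cong\Hom(P_m(\nu),\gmn(L_n(\si))).
$$
The dimension of the last space is the stated multiplicity.
\end{proof}

\subsection{The Tilting Module Conjecture} Now let $G=SL_n$, with the notation of \cite{rags}. For a restricted weight $\la\in X_1$, put $\hat\la=2(p-1)\rho+w_0\la$. Donkin's conjecture is equivalent to the assertion that every $T(\hat\la)$ is indecomposable over $G_1T$ \cite[II E.9]{rags}.

Represent $\hat\la$ by a partition $\mu\in\Lambda^+(n,d)$. Its entries strictly decrease, so it is $p$-regular. Put $\nu=M_p(\mu)'$, and let $m$ be the larger of $n$ and the number of parts of $\nu$. The following criterion gives \cite[Theorem 5.3.2, Corollary 5.3.3]{BNPS}.

\begin{theorem}
The module $T(\hat\la)$ is indecomposable over $G_1T$ if and only if, for all $\si\in\Lambda^+(n,d)$,
$$
[\gmn(L_n(\si)):L_m(\nu)]=
\begin{cases}
1&\text{if $\si=\la$ as weights of $SL_n$,}\\
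0&\text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{proof}
Put $Y=T(\hat\la)$. By Theorem~\ref{T:socle}, the condition says that $\soc_GY\cong L(\la)$.

The module $Y$ is injective over $G_1T$ \cite[II E.8]{rags}. It is thus a sum of injective hulls $\widehat Q_1(\kappa+p\gamma)$ with $\kappa\in X_1$, and such a summand has highest weight $\hat\kappa+p\gamma$ \cite[II 11.6]{rags}. Since $Y$ has highest weight $\hat\la$ with multiplicity one, $\widehat Q_1(\la)$ occurs exactly once, and $\widehat Q_1(\la+p\gamma)$ can occur only if $p\gamma\le0$. The $p\gamma$ that occur are the weights, with multiplicity, of the $G$-module $\Hom_{G_1}(L(\la),Y)$. They are permuted by the Weyl group, so they are all zero, and this module is $k$.

The isotypic components of the $G_1$-socle are $G$-stable. Hence $\soc_{G_1}Y=L(\la)\oplus C$ for a $G$-submodule $C$. Since $\soc_GY\subseteq\soc_{G_1}Y=\soc_{G_1T}Y$, we have $\soc_GY\cong L(\la)$ if and only if $C=0$. This holds if and only if the injective $G_1T$-module $Y$ is indecomposable.
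\end{proof}

\end{document}
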